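\documentclass{amsart}
\usepackage{amssymb,mathrsfs}
\newcommand{\modu}{\operatorname{mod}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\soc}{\operatorname{soc}}
\newcommand{\A}{\mathcal A}
\newcommand{\PP}{\mathcal P}
\newcommand{\C}{\mathscr C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\title{Quotient closed subcategories by knitting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be a hereditary Artin algebra, for instance the path algebra of a finite acyclic quiver. We give a short proof of the theorem of Oppermann, Reiten and Thomas that the cofinite quotient closed subcategories of $\modu H$ are indexed by the Weyl group. A finite set of preprojective modules is the complement of such a subcategory exactly when certain integers, obtained by knitting, are positive, and the same integers detect leftmost reduced words. The argument does not distinguish between finite and infinite representation type. For path algebras we also recover the description of the subcategories by ideals of the preprojective algebra.
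\end{abstract}
\maketitle

\section{Introduction}

Let $H$ be a hereditary Artin algebra with Weyl group $W$. The basic example is the path algebra $kQ$ of a finite acyclic quiver. For $H=kQ$ with $k$ algebraically closed, Oppermann, Reiten and Thomas \cite{ORT} proved that the elements of $W$ correspond bijectively to the cofinite quotient closed subcategories of the category $\modu H$ of finitely generated right modules. We give a short proof of this theorem, valid for every $H$. Our subcategories are full and closed under isomorphisms, finite direct sums and direct summands. A subcategory is \emph{cofinite} if it omits only finitely many indecomposables.

To describe the bijection, match the modules $P_1,\dots,P_n,\tau^{-1}P_1,\dots,\tau^{-1}P_n,\dots$ with the letters of the infinite word $s_1\cdots s_ns_1\cdots s_n\cdots$. A finite set $S$ of positions then gives both a subword and a set of modules to be omitted. The theorem says that the remaining modules form a quotient closed subcategory precisely when the subword is the leftmost reduced word for its product. In type $A_2$, for example, the positions $2,3$ give the leftmost word for $s_2s_1$, and the only indecomposable that remains is the simple projective. Position $3$ alone gives a word for $s_1$ which is not leftmost, and the omitted module $\tau^{-1}P_1$ is a quotient of $P_2$.

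Our method is to attach integers $d_q$ to $S$. They are computed by the usual knitting rule for the lengths of the preprojective modules, except that $d_q$ is set to zero when $q\notin S$. We show that both conditions on $S$ are equivalent to having $d_q>0$ for all $q\in S$. On the side of modules, $d_q$ measures how far the $q$-th module is from being generated by the subcategory. On the side of $W$, it is the constant term of the height of a root which has been deformed by a parameter. Ordinary roots detect whether a word is reduced, and the parameter records in addition where the word is placed. The proof of the bijection uses only the shape of the preprojective component and textbook facts about Coxeter groups.

The proof in \cite{ORT} goes through the ideals $I_w$ of the preprojective algebra. It uses their tilting theory, the $2$-Calabi--Yau property and a relative $\Ext$ functor. It needs separate arguments for Dynkin quivers, and Frobenius morphisms for the extension to finite fields. Gottwald \cite{Got} proved the dual statement for hereditary Artin algebras over arbitrary fields, without preprojective algebras. That proof builds exact sequences from almost split sequences and compares them with a detailed analysis of braid moves in leftmost words. Recently Enomoto \cite{Eno} classified the quotient closed subcategories over representation-directed algebras, which reproves the Dynkin case. None of the results of these papers is used here.

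Several of our ingredients have a history. The idea of testing quotient closure on the Auslander--Reiten quiver comes from Iyama's theory of rejective subcategories \cite{Iya} and is used in \cite[Section~5]{Eno}. Section~\ref{sec:ar} is an elementary instance of it. The deformed reflections are a form of the Burau representation. They are a specialization of the braid group action of Bouwknegt--Pilch \cite{BP} and Chari \cite{Cha}, which Fujita and Murakami \cite{FM} extended to all symmetrizable types and related to graded preprojective algebras and to a mesh recursion. We prove the two properties that we need directly, the positivity by the classical argument of \cite[Theorem~5.4]{Hum}. Leftmost words are the sorting words of Reading \cite{Rea} and Armstrong \cite{Arm}. Our contribution is the link between these ingredients, made in Section~\ref{sec:proof}, and the resulting computation of $I_w$.

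In Section~\ref{sec:statement} we fix notation and state the results. In Section~\ref{sec:ar} we express quotient closure in terms of the $d_q$, and in Section~\ref{sec:refl} we introduce the deformed reflections. The bijection is proved in Section~\ref{sec:proof}. In Section~\ref{sec:ideals} we deduce the description by the ideals $I_w$, and in Section~\ref{sec:infinite} we drop the cofiniteness assumption.

\section{Statement of main results}\label{sec:statement}

This section contains the background on preprojective modules, the precise statements, and an example.

Number the indecomposable projective $H$-modules $P_1,\dots,P_n$ so that $\Hom(P_j,P_i)=0$ for $i<j$. For $i<j$, let $a_{ij}$ be the multiplicity of $P_i$ in $\rad P_j$, and let $a_{ji}$ be the multiplicity of $P_j$ in the target of the minimal left almost split map starting at $P_i$. For $H=kQ$, both are the number of arrows between $i$ and $j$. The Weyl group $W$ is the Coxeter group on $s_1,\dots,s_n$ in which $s_is_j$ has order $m_{ij}=2,3,4,6,\infty$ when $a_{ij}a_{ji}$ is $0,1,2,3,\geq4$, respectively. Its length function is denoted by $\ell$. We read the subscripts of $a_{ij}$ and $s_i$ modulo $n$, and $p\equiv q$ means congruence modulo $n$.

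The statement to be proved is the following.

\begin{theorem}\label{thm:bijection}
The cofinite quotient closed subcategories of $\modu H$ are in natural bijection with the elements of $W$.
\end{theorem}

Put $X_{i+mn}=\tau^{-m}P_i$ for $1\le i\le n$ and $m\ge0$, and put $X_p=0$ for $p\le0$. For $q\geq1$ let
\[
E_q=\bigoplus_{q-n<r<q}X_r^{\,a_{rq}}.
\]
We use the following standard facts; see \cite[Section~VIII.1]{ARS}.

\begin{itemize}
\item[(A1)] The nonzero $X_p$ are the indecomposable preprojective modules, each listed once. If $M$ is indecomposable and $\Hom(M,X_q)\neq0$, then $M\cong X_p$ for some $p\le q$.
\item[(A2)] There are maps $g_q\colon E_q\to X_q$ as follows. For $q\le n$, the map $g_q$ is the inclusion of the radical. For $q>n$, it is part of an exact sequence $X_{q-n}\to E_q\to X_q\to0$, which is an almost split sequence if $X_q\ne0$. (If $X_q=0$, then $X_{q-n}$ is injective or zero, and $E_q\cong X_{q-n}/\soc X_{q-n}$.)
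\item[(A3)] The functor $\tau^{-1}$ on $\modu H$ is left adjoint to $\tau$, so it is right exact and $\tau$ is left exact. They restrict to inverse equivalences between the modules without injective summands and the modules without projective summands.
\end{itemize}
In particular, whenever $X_q\ne0$, the map $g_q$ is right almost split with kernel $X_{q-n}$.

Let $\PP$ be the category of preprojective modules. For a set $S$ of positive integers, let $\A_S$ consist of the modules having no indecomposable summand isomorphic to $X_p$ with $p\in S$. We call a finite set $S$ \emph{closed} if $X_p\neq0$ for all $p\in S$ and $\A_S$ is quotient closed. The next observation, with its proof, is \cite[Proposition~2.2]{ORT}.

\begin{proposition}\label{prop:preproj}
The cofinite quotient closed subcategories of $\modu H$ are the $\A_S$ with $S$ closed. Those of $\PP$ are the $\A_S\cap\PP$ with $S$ closed.
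\end{proposition}

\begin{proof}
Let $\A\subseteq\modu H$ be cofinite and quotient closed, and choose $m$ with $\tau^{-m}H\in\A$. If $M$ is indecomposable and not preprojective, then $M\cong\tau^{-m}\tau^mM$. Applying $\tau^{-m}$ to an epimorphism from a free module onto $\tau^mM$ shows that $M\in\A$. This proves the first claim. The second holds because, by (A1), an $X_q$ which is a quotient of an object of $\A_S$ is already a quotient of an object of $\A_S\cap\PP$.
\end{proof}

For $S=\{p_1<\dots<p_l\}$, put $w_S=s_{p_1}\cdots s_{p_l}$, and call $S$ \emph{reduced} if $\ell(w_S)=l$. Every $w\in W$ equals $w_S$ for some reduced $S$. Let $S(w)$ be the one for which $(p_1,\dots,p_l)$ is lexicographically first. The sets $S(w)$ are called \emph{leftmost}.

Put $\eps_q=1$ for $1\le q\le n$ and $\eps_q=0$ for $q>n$. We define the integers $d_q=d_q(S)$, for $q\in\Z$, by
\begin{equation}\label{eq:knit}
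d_q=\begin{cases}
\displaystyle\eps_q+\sum_{q-n<r<q}a_{rq}d_r-d_{q-n}&\text{if }q\in S,\\
0&\text{if }q\notin S.
\end{cases}
\end{equation}
We call $S$ \emph{positive} if $d_q>0$ for all $q\in S$. Here is the explicit form of Theorem~\ref{thm:bijection}.

\begin{theorem}\label{thm:main}
For a finite set $S$ of positive integers, the following are equivalent:
\begin{itemize}
\item[(a)] $S$ is closed;
\item[(b)] $S$ is positive;
\item[(c)] $S$ is leftmost.
\end{itemize}
Hence $w\mapsto\A_{S(w)}$ is a bijection from $W$ to the cofinite quotient closed subcategories of $\modu H$, and its inverse sends $\A_S$, for $S$ closed, to $w_S$. The subcategory $\A_{S(w)}$ omits exactly $\ell(w)$ indecomposables. Intersecting with $\PP$ gives the corresponding bijection for $\PP$.
\end{theorem}

Now let $H=kQ$, with preprojective algebra $\Pi$ and vertex idempotents $e_i$. Put $I_i=\Pi(1-e_i)\Pi$. For a reduced word $w=s_{i_1}\cdots s_{i_l}$, put $I_w=I_{i_l}\cdots I_{i_1}$. This ideal does not depend on the reduced word \cite{BIRS}, and we shall compute it from the leftmost one. Let $\C(I_w)$ be the subcategory of $\modu kQ$ whose indecomposables are the indecomposable summands of $I_w$ as a right $kQ$-module.

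\begin{theorem}\label{thm:ideals}
For $H=kQ$ and $w\in W$, we have $\C(I_w)=\A_{S(w)}\cap\PP$.
\end{theorem}

Theorems~\ref{thm:bijection}, \ref{thm:main} and~\ref{thm:ideals} contain all the theorems of \cite[Section~2]{ORT}.

\begin{example}
As in \cite[Section~2]{ORT}, let $Q$ have arrows $1\to2$, $2\to3$ and $1\to3$, and let $w=s_1s_2s_3s_2s_1$. For $q\in S$ the rule is $d_q=\eps_q+d_{q-1}+d_{q-2}-d_{q-3}$. The set $S(w)=\{1,2,3,5,7\}$ gives
\[
(d_1,\dots,d_7)=(1,2,4,0,2,0,2),
\]
so it is positive. The set $\{1,3,5,6,7\}$ spells $s_1s_3s_2s_3s_1$, another reduced word for $w$. It gives $(d_1,\dots,d_6)=(1,0,2,0,2,0)$, so positivity fails at $6$. Correspondingly, the omitted module $X_6$ is a quotient of $X_4\oplus X_4$.
\end{example}

\section{Results on almost split sequences}\label{sec:ar}

In this section we prove that closed sets and positive sets are the same.

Fix a finite set $S$. For a module $M$, let $|M|$ be its length, and let $tM$ be the sum of the images of all maps from objects of $\A_S$ to $M$. Then $t$ is an additive subfunctor of the identity, and $tM$ is a quotient of an object of $\A_S$. Therefore
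\begin{equation}\label{eq:closed}
S\text{ is closed}\iff tX_q\neq X_q\text{ for all }q\in S,
\end{equation}
and in that case $t$ takes its values in $\A_S$. By (A1), the submodule $tX_q$ depends only on $S\cap[1,q]$.

\begin{lemma}\label{lem:split}
Let $q\in S$. Then $g_q(tE_q)=tX_q$. If $S$ is closed, the sequence
\[
0\to tX_{q-n}\to tE_q\to tX_q\to0
\]
is split exact.
\end{lemma}

\begin{proof}
We may assume $X_q\neq0$. A map from an object of $\A_S$ to $X_q$ is not a split epimorphism, so it factors through $g_q$. This gives the first claim.

If $S$ is closed, this applies to the inclusion $tX_q\to X_q$, and the lifted map lands in $tE_q$. So $tE_q\to tX_q$ is a split epimorphism. Its kernel $X_{q-n}\cap tE_q$ contains $tX_{q-n}$. The kernel is also a summand of $tE_q$, so it lies in $\A_S$ and is contained in $tX_{q-n}$.
\end{proof}

\begin{proposition}\label{prop:closed}
The set $S$ is closed if and only if it is positive. In this case $d_p=|X_p/tX_p|$ for all $p$.
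\end{proposition}

\begin{proof}
For $p\notin S$ we have $d_p=0=|X_p/tX_p|$, which settles the case $S=\emptyset$. We use induction on the size of $S$. Let $q=\max S$. Each of the two conditions passes from $S$ to $S\setminus\{q\}$. So we may assume that $S\setminus\{q\}$ is closed and positive, and that $d_p=|X_p/tX_p|$ for $p<q$. Then
\[
d_q=\eps_q+|E_q/tE_q|-|X_{q-n}/tX_{q-n}|.
\]

Suppose that $S$ is closed. By (A2) and Lemma~\ref{lem:split},
\[
|X_q|=\eps_q+|E_q|-|X_{q-n}|\quad\text{and}\quad|tX_q|=|tE_q|-|tX_{q-n}|.
\]
Hence $d_q=|X_q/tX_q|>0$.

Suppose that $S$ is not closed. Then $tX_q=X_q$ by \eqref{eq:closed}, so $g_q(tE_q)=X_q$ by Lemma~\ref{lem:split}. This forces $q>n$, and by (A2) the induced map $X_{q-n}/tX_{q-n}\to E_q/tE_q$ is onto. Hence $d_q\le0$.
\end{proof}

\section{Results on deformed reflections}\label{sec:refl}

In this section we deform the action of $W$ on its root lattice and show that roots keep their signs.

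The group $W$ acts on $\bigoplus_{i=1}^n\Z\alpha_i$ by $s_i\alpha_i=-\alpha_i$ and $s_i\alpha_j=\alpha_j+a_{ij}\alpha_i$ for $j\neq i$. We use three standard facts.
\begin{itemize}
\item[(W1)] The root $w\alpha_i$ has nonnegative coefficients if $\ell(ws_i)>\ell(w)$, and nonpositive coefficients otherwise. The only positive root made negative by $s_i$ is $\alpha_i$ \cite[Chapter~3]{Kac}.
\item[(W2)] Any two reduced words for an element are connected by braid moves \cite[Theorem~3.3.1]{BB}.
\item[(W3)] If $v$ is the shortest element of a coset $v\langle s_i,s_j\rangle$, then $\ell(vu)=\ell(v)+\ell(u)$ for all $u\in\langle s_i,s_j\rangle$ \cite[Section~2.4]{BB}.
\end{itemize}

Let $L$ be the free abelian group on symbols $x_p$, $p\in\Z$. For $f\in L$, write $f(p)$ for the coefficient of $x_p$, and write $f\ge0$ if all coefficients are nonnegative. Setting $zx_p=x_{p+n}$ makes $L$ a free $\Z[z^{\pm1}]$-module with basis $x_1,\dots,x_n$. For $r\in\Z$, define a $\Z[z^{\pm1}]$-linear operator $T_r$, depending only on $r$ modulo $n$, by
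\[
T_rx_q=\begin{cases}
-x_{q-n}&\text{if }q\equiv r,\\
x_q+a_{rq}x_{r'}&\text{if }q\not\equiv r,\text{ where }r'\equiv r\text{ and }q-n<r'<q.
\end{cases}
\]
Thus $T_r$ changes only the coefficients whose index is congruent to $r$, and
\begin{equation}\label{eq:coeff}
(T_rf)(r)=\sum_{r<p<r+n}a_{rp}f(p)-f(r+n).
\end{equation}
The map $\pi\colon x_p\mapsto\alpha_p$, with the subscript of $\alpha$ read modulo $n$, satisfies $\pi T_r=s_r\pi$.

\begin{lemma}\label{lem:ranktwo}
Let $i\ne j$ be in $\{1,\dots,n\}$, and put $m=m_{ij}$.
\begin{enumerate}
\item If $p\equiv i$, then an alternating product $\cdots T_iT_j$ with fewer than $m$ factors sends $x_p$ to a nonnegative combination of elements $x_r$ with $r\equiv i$ or $r\equiv j$.
\item If $m<\infty$, the two alternating products of $T_i$ and $T_j$ with $m$ factors are equal.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $p=p_0>p_1>p_2>\cdots$ be the integers at most $p$ which are congruent to $i$ or $j$, so that $p_{h+2}=p_h-n$. Put $y_h=T_{p_h}\cdots T_{p_1}x_{p}$. By induction, $y_h$ is a combination of $x_{p_{h-1}}$ and $x_{p_h}$ for $h\geq1$. Its two coefficients are therefore those of the root $\pi y_h=s_{p_h}\cdots s_{p_1}\alpha_i$. For $h<m$ this root is positive by (W1), which proves (1).

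Let $m<\infty$. Then $\pi y_{m-1}$ is positive and $\pi y_m=s_{p_m}\pi y_{m-1}$ is negative. So $\pi y_{m-1}=\alpha_{p_m}$, that is, $y_{m-1}=x_{p_{m-2}}$. It follows that
\[
T_{p_m}\cdots T_{p_1}x_p=-x_{p_m}=-z^{-1}y_{m-1}=T_{p_{m-1}}\cdots T_{p_0}x_p.
\]
Thus the two products in (2) agree on $x_i$, and by symmetry on $x_j$.

Now extend scalars to $\mathbb Q(z)$. The operators $T_i-1$ and $T_j-1$ have rank one, so their common kernel $F$ has codimension at most two. On the plane spanned by $x_i$ and $x_j$, the two linear equations defining $F$ have determinant $(1+z^{-1})^2-a_{ij}a_{ji}z^{-1}\neq0$. Hence $F$ is a complement to this plane. Both products are the identity on $F$, so they are equal.
\end{proof}

By (W2), we can define $T_w=T_{i_1}\cdots T_{i_l}$ using any reduced word $w=s_{i_1}\cdots s_{i_l}$.

\begin{proposition}\label{prop:sign}
Let $w\in W$ and $p\in\Z$. If $\ell(ws_p)>\ell(w)$, then $T_wx_p\ge0$. Otherwise $T_wx_p\le0$.
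\end{proposition}

\begin{proof}
We prove the first claim by induction on $\ell(w)$, the case $w=1$ being clear. Let $i\equiv p$, and choose $j$ with $\ell(ws_j)<\ell(w)$, so that $j\ne i$. Write $w=vu$, where $v$ is the shortest element of $w\langle s_i,s_j\rangle$. Then $\ell(v)<\ell(w)$. By (W3) we have $T_w=T_vT_u$ and $\ell(us_i)>\ell(u)$. So $u$ is an alternating word $\cdots s_is_j$ with fewer than $m_{ij}$ letters. By Lemma~\ref{lem:ranktwo}(1), $T_ux_p$ is a nonnegative combination of elements $x_r$ with $r\equiv i$ or $r\equiv j$. For each of these, $\ell(vs_r)>\ell(v)$, and so $T_vx_r\ge0$ by induction.

If $\ell(ws_p)<\ell(w)$, then $T_wx_p=T_{ws_p}T_px_p=-T_{ws_p}x_{p-n}\le0$ by the first claim.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

In this section we identify the numbers $d_q$ as constant terms of deformed roots, and deduce that positive sets and leftmost sets are the same.

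For $S=\{p_1<\dots<p_l\}$ write $T_S=T_{p_1}\cdots T_{p_l}$. This equals $T_{w_S}$ when $S$ is reduced. Write $S_{<q}$ and $S_{>q}$ for the parts of $S$ below and above $q$, and put
\[
\gamma_q=T_{S_{<q}}x_q\qquad(q\ge1).
\]
Let $L_+$ be the span of the $x_p$ with $p\ge1$. For $f\in L_+$ put $\eps(f)=f(1)+\dots+f(n)$. Then $\eps(x_q)=\eps_q$, and $\eps$ vanishes on $zL_+$.

\begin{lemma}\label{lem:constant}
We have $\gamma_q\in L_+$ for all $q\ge1$, and $\eps(\gamma_q)=d_q$ for all $q\in S$.
\end{lemma}

\begin{proof}
For $r<q$ we have $(T_r-1)x_q=\varphi_r(z)x_r$ with $\varphi_r\in\Z[z]$. Indeed, if $r\not\equiv q$, then $\varphi_r=a_{rq}z^h$, where $q-n<r+hn<q$. If $q=r+hn$, then $\varphi_r=-z^h-z^{h-1}$. So $\varphi_r(0)$ is $a_{rq}$ for $q-n<r<q$, is $-1$ for $r=q-n$, and is $0$ for $r<q-n$. Telescoping gives
\[
\gamma_q=x_q+\sum_{r\in S_{<q}}T_{S_{<r}}(T_r-1)x_q=x_q+\sum_{r\in S_{<q}}\varphi_r(z)\gamma_r.
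\]
By induction $\gamma_q\in L_+$, and applying $\eps$ yields the recursion \eqref{eq:knit}.
\end{proof}

\begin{lemma}\label{lem:leftmost}
Every leftmost set is positive.
\end{lemma}

\begin{proof}
Let $S$ be leftmost. Then $\{p\}\cup S_{>p}$ is reduced for every $p\ge1$. This is clear for $p\in S$. If it failed for some $p\notin S$, then $w_{S_{>p}}$ would have a reduced word beginning with $s_p$. We could place this word starting at position $p$ and use it instead of $S_{>p}$, obtaining a lexicographically earlier reduced set for $w_S$.

Fix $q\in S$, and put $f_p=T_{S\cap(p,q)}x_q$ for $0\le p<q$. The sets $S\cap[1,q]$ and $\{p\}\cup(S\cap(p,q])$ are reduced, so Proposition~\ref{prop:sign} gives
\[
f_0\geq0\qquad\text{and}\qquad T_pf_p\ge0\quad\text{for }1\le p<q.
\]
We claim that $f_p$ has a positive coefficient at some index in $(p,p+n]$. This holds for $f_{q-1}=x_q$. Assume that it holds for some $p\ge1$. If $p+n$ were the only such index, then \eqref{eq:coeff} would give $(T_pf_p)(p)<0$. So $f_p(r)>0$ for some $r$ with $p<r<p+n$. Now $f_{p-1}$ is either $f_p$ or $T_pf_p$, and $r\not\equiv p$, so $f_{p-1}(r)=f_p(r)>0$. The claim follows by descending induction.

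Thus $\gamma_q=f_0$ is nonnegative and has a positive coefficient at an index in $[1,n]$. By Lemma~\ref{lem:constant}, $d_q>0$.
\end{proof}

\begin{lemma}\label{lem:unique}
A positive set $S$ is reduced, and it is the only positive set with product $w_S$.
\end{lemma}

\begin{proof}
Let $S\neq\emptyset$ be positive, and put $q=\max S$ and $w=w_S$. Then $S_{<q}$ is positive, so by induction on the size of $S$ it is reduced. By Lemma~\ref{lem:constant}, $\gamma_q=T_{w_{S_{<q}}}x_q$ has a positive coefficient. Hence $S$ is reduced by Proposition~\ref{prop:sign}.

It follows that $T_w=T_S$. For $p>q$ we have $T_wx_p=\gamma_p\in L_+$. On the other hand, $T_wx_q=-z^{-1}\gamma_q$ is not in $L_+$, because $\eps(\gamma_q)\ne0$. So $q$ is the largest integer with $T_wx_q\notin L_+$, and it is determined by $w$. The set $S_{<q}$ is positive with product $ws_q$, so by induction on $\ell(w)$ it too is determined by $w$.
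\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:bijection} and~\ref{thm:main}]
Conditions (a) and (b) are equivalent by Proposition~\ref{prop:closed}, and (c) implies (b) by Lemma~\ref{lem:leftmost}. If $S$ is positive, then $S(w_S)$ is a positive set with the same product, so $S=S(w_S)$ by Lemma~\ref{lem:unique}. Thus (b) implies (c). The remaining assertions follow from Proposition~\ref{prop:preproj} and (A1).
\end{proof}

\section{Describing $I_w$}\label{sec:ideals}

In this section $H=kQ$. We prove Theorem~\ref{thm:ideals} by computing the graded pieces of $I_w$ from the split sequences of Lemma~\ref{lem:split}. The subscripts of $e_i$ and $I_i$ are read modulo $n$.

By \cite{BGL,Rin}, $\Pi=\bigoplus_{m\geq0}\Pi_m$ is the tensor algebra over $H$ of the bimodule $\Pi_1=\Ext^1_H(DH,H)$, and $\tau^{-1}=-\otimes_H\Pi_1$. So we may identify $X_{i+mn}$ with $e_i\Pi_m$. Every homomorphism $X_r\to X_p$ is then left multiplication by a homogeneous element of $\Pi$. This is clear for $r\le n$, and the general case follows by applying powers of $\tau^{-1}$, using (A1) and (A3). Consequently a graded two-sided ideal $J$ defines an additive subfunctor of the identity on $\PP$, given by $J(X_p)=J\cap X_p$.

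We have $e_jI_iJ=e_jJ$ for $j\neq i$, and $e_iI_iJ=\sum_{j\ne i}e_i\Pi e_jJ$. So for $p\equiv i$, the module $(I_iJ)(X_p)$ is the sum of the images of the $J(X_r)$ under all maps $X_r\to X_p$ with $r\not\equiv i$. If $X_p\neq0$, these maps factor through $g_p$, and they include the components of $g_p$. Since any two right almost split maps to $X_p$ factor through each other, we obtain
\begin{equation}\label{eq:mult}
(I_iJ)(X_p)=\begin{cases}
J(X_p)&\text{if }p\not\equiv i,\\
g(J(E))&\text{if }p\equiv i,
\end{cases}
\end{equation}
where $g\colon E\to X_p$ is any right almost split map with $E\in\PP$. Note also that if $g\colon E\to X$ is right almost split and $X$ is not projective, then $\tau g$ is right almost split. Indeed, for $Y$ indecomposable, the bijection $\Hom(Y,\tau X)\cong\Hom(\tau^{-1}Y,X)$ of (A3) matches isomorphisms with isomorphisms, and maps factoring through $\tau g$ with maps factoring through $g$.

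Fix $w\in W$ and let $S=S(w)$, which is closed by Theorem~\ref{thm:main}. Put $J_0=\Pi$. Put $J_q=I_qJ_{q-1}$ for $q\in S$, and $J_q=J_{q-1}$ for the other $q\geq1$. Then $J_q=I_w$ for large $q$. With $t$ as in Section~\ref{sec:ar}, let
\[
\Theta_m=(t\tau)^mt\quad(m\geq0),\qquad\Theta=\bigoplus_{m\geq0}\Theta_m.
\]
The functor $\Theta_m$ is additive and takes its values in $\A_S$. It is a subfunctor of $\tau^m$, since $\tau$ is left exact.

\begin{lemma}\label{lem:pieces}
For $q\ge1$ we have
\begin{enumerate}
\item $J_q(X_p)=X_p$ for all $p>q$;
\item $J_q(\tau^mX_q)=\Theta_m(X_q)$ for all $m\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $q$, noting that (1) also holds for $q=0$. In (2) we may assume $\tau^mX_q\neq0$. By \eqref{eq:mult}, if $r\geq1$ and $q-n\le r<q$, then $J_{q-1}$ and $J_r$ agree on all $X_p$ with $p\equiv r$. So the induction hypothesis gives
\begin{equation}\label{eq:window}
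J_{q-1}(\tau^mX_r)=\Theta_m(X_r)\qquad\text{for }q-n\le r<q\text{ and all }m\geq0.
\end{equation}

Let $q\notin S$. Then $J_q=J_{q-1}$ and $tX_q=X_q$, so (1) and the case $m=0$ of (2) are immediate. For $m\ge1$ we have $\tau X_q\cong X_{q-n}$ and $\Theta_m(X_q)=\Theta_{m-1}(\tau X_q)$, so (2) follows from \eqref{eq:window}.

Let $q\in S$. If $p>q$ and $p\equiv q$, then $J_{q-1}(E_p)=E_p$ and $g_p$ is onto, so (1) follows from \eqref{eq:mult}. For (2), apply \eqref{eq:mult} to the right almost split map $\tau^mg_q$. By \eqref{eq:window} we have $J_{q-1}(\tau^mE_q)=\Theta_m(E_q)$, so $J_q(\tau^mX_q)$ is the image of $\Theta_m(g_q)=(t\tau)^m(tg_q)$. This image is $\Theta_m(X_q)$, because $tg_q$ is a split epimorphism by Lemma~\ref{lem:split}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ideals}]
Call $q$ \emph{late} if $X_q\neq0$ and none of $q+n,q+2n,\dots$ lies in $S$. For late $q$, Lemma~\ref{lem:pieces} gives an isomorphism of $H$-modules
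\begin{equation}\label{eq:late}
e_qI_w=e_qJ_q\cong\Theta(X_q)\oplus\bigoplus_{m\ge1}X_{q+mn}.
\end{equation}
For $1\leq i\leq n$, the largest element of $S\cup\{i\}$ congruent to $i$ is late. Hence $\C(I_w)\subseteq\A_S\cap\PP$.

Conversely, let $Y=X_p$ be nonzero with $p\notin S$. Then $Y$ is a summand of $\Theta(X_p)$. Suppose that $Y$ is a summand of $\Theta(X_q)$, where $q$ is not late. Then $q<\max S$, and $X_{q+n}\ne0$ because $S$ is closed. If $q+n\notin S$, then $\Theta(X_{q+n})\cong X_{q+n}\oplus\Theta(X_q)$. If $q+n\in S$, then $tX_q$ is a summand of $tE_{q+n}$ by Lemma~\ref{lem:split}, so $\Theta(X_q)$ is a summand of $\Theta(E_{q+n})$. In both cases $Y$ is a summand of $\Theta(X_r)$ for some $r>q$. After finitely many steps we reach a late index, and \eqref{eq:late} shows that $Y\in\C(I_w)$.
\end{proof}

\section{Infinite words}\label{sec:infinite}

We return to an arbitrary hereditary Artin algebra $H$, and record the version of Theorem~\ref{thm:main} without cofiniteness. For path algebras it is \cite[Theorem~8.1]{ORT}.

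\begin{corollary}
The map $S\mapsto\A_S\cap\PP$ is a bijection from the sets $S$ of positive integers for which every $S\cap[1,q]$ is leftmost to the quotient closed subcategories of $\PP$.
\end{corollary}

\begin{proof}
Every subcategory of $\PP$ is $\A_S\cap\PP$ for a unique $S$ such that $X_p\ne0$ for all $p\in S$. By (A1), whether $X_q$ is a quotient of an object of $\A_S\cap\PP$ depends only on $S\cap[1,q]$. So the subcategory is quotient closed in $\PP$ if and only if every $S\cap[1,q]$ is closed. Now apply Theorem~\ref{thm:main}.
\end{proof}

\end{document}
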